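\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Hadwiger's Conjecture Fails for Graph Powers of Every Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hadwiger's conjecture, that the chromatic number $\chi$ of a graph is at most the order $\eta$ of its largest clique minor, was disproved by OpenAI in 2026. We show that it cannot be rescued by restricting it to $k$-th powers, whatever the value of $k$. First we prove that, for all large $k$, any given graph becomes the $k$-th power of a cubic graph once universal vertices are added. Hence the conjecture fails for $k$-th powers of cubic graphs when $k$ is large. Then we prove that for every $k\ge 2$ there are graphs $G$ with $\chi(G^k)>\frac75\eta(G^k)$. They can be taken to have treewidth bounded independently of $k$, or to be line graphs. In particular, we find that the conjecture holds for $k$-th powers of chordal graphs exactly when $k$ is odd.
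\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{$K_t$-minor} in a graph $G$ is a family of $t$ disjoint nonempty vertex sets, called \emph{branch sets}, each inducing a connected subgraph and every two joined by an edge. The largest $t$ for which such a family exists is the \emph{Hadwiger number} $\eta(G)$. We write $\chi(G)$, $\omega(G)$ and $\alpha(G)$ for the chromatic, clique and independence numbers. The following statement dates from 1943 \cite{Had}.

\begin{conjecture}[Hadwiger]
Every graph $G$ satisfies $\chi(G)\le\eta(G)$.
\end{conjecture}

The conjecture is true when $\eta(G)\le5$ \cite{RST}, and it stood in general until September 2026. A matching is \emph{connected} if every two of its edges are joined by an edge. The disproof is the following theorem, which is the one deep result that we use.

\begin{theorem}[OpenAI \cite{OAI}]
\label{thm:oai}
For arbitrarily large $m$ there is an $m$-vertex graph $\Gamma$ with $\alpha(\Gamma)\le2$ in which every connected matching has fewer than $m/100$ edges.
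\end{theorem}

These graphs have $\chi\ge m/2$ and $\eta<26m/75+2/3$. Ryan has since raised the ratio $\chi/\eta$ to $3/2-o(1)$, while Norin \cite{Nor} proved that $\chi\le3\eta-2$ for every nonempty graph; see \cite{Wood} for an account of both results.

It remains to find out for which graphs the original inequality is valid. It is known for line graphs \cite{RS} and, more generally, for quasi-line graphs \cite{CF}. Here we consider powers. The \emph{$k$-th power} $G^k$ is obtained from $G$ by joining every two distinct vertices at distance at most $k$. Powers are plausible candidates, since balls of radius $\lfloor k/2\rfloor$ become cliques and long paths become thick enough to carry several branch sets. Li and Liu \cite{LL} proved the conjecture for powers of cycles, and it holds for odd powers of chordal graphs because these are chordal \cite{BP}.

The closest earlier work is that of Chandran, Issac and Zhou \cite{CIZ}. They showed that any graph without isolated vertices, with one universal vertex added for each of its edges, is the square of a split graph. Together with Theorem~\ref{thm:oai}, this refutes the conjecture for squares. It gives no information about exponents $k\ge3$, and the counterexamples it produces have $\chi/\eta=1+O(1/m)$, since quadratically many universal vertices are added. So one may still ask whether the conjecture holds for all sufficiently high powers, or at least for powers of sparse graphs, or whether it holds for powers up to a factor $1+o(1)$. We answer all three questions in the negative.

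Our first result shows that high powers of cubic graphs are, up to universal vertices, arbitrary. Denote by $\Gamma\vee K_N$ the graph obtained from $\Gamma$ by adding $N$ universal vertices.

\begin{theorem}
\label{thm:cubic}
Let $\Gamma$ be a graph with $n\ge2$ vertices and let $k\ge4\log_2n+30$ be an integer. Then there is a connected cubic graph $G$ such that $G^k\cong\Gamma\vee K_N$ for some $N$. Consequently, for all sufficiently large $k$, Hadwiger's conjecture is false for $k$-th powers of cubic graphs.
\end{theorem}

Our main result covers every exponent and gives a failure by a constant factor.

\begin{theorem}
\label{thm:main}
There is a constant $w$ such that, for every $k\ge2$, each of the following classes contains graphs $G$ with $\chi(G^k)$ arbitrarily large and
\[
\chi(G^k)>\tfrac75\,\eta(G^k):
\]
\begin{itemize}
\item[\rm (a)] the chordal graphs of treewidth at most $w$, if $k$ is even;
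\item[\rm (b)] the graphs of treewidth at most $w$ and girth at least $3k-6$, if $k\ge3$; for $k\ge4$ these graphs may also be required to be $2$-degenerate;
\item[\rm (c)] the line graphs.
\end{itemize}
\end{theorem}

For two classes this determines all the exponents for which the conjecture is true.

\begin{corollary}
\label{cor:exact}
Let $k\ge1$. Hadwiger's conjecture holds for $k$-th powers of chordal graphs if and only if $k$ is odd. It holds for $k$-th powers of line graphs if and only if $k=1$.
\end{corollary}

Our arguments are elementary reductions. They depend on Theorem~\ref{thm:oai} and do not give an independent disproof of the conjecture.

Graphs are simple, and finite except in the last section. The distance in $G$ is denoted by $d_G$. We prove Theorem~\ref{thm:cubic} in Section~\ref{sec:cubic}, Theorem~\ref{thm:main} in Section~\ref{sec:main} and Corollary~\ref{cor:exact} in Section~\ref{sec:cor}. Section~\ref{sec:rem} records the cases that we have not settled.

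\section{Proof of Theorem \ref{thm:cubic}}
\label{sec:cubic}

As in \cite{CIZ}, the aim is to make every auxiliary vertex universal in the power. We need two kinds of building blocks.

A \emph{bead} is a copy of $K_4$ or $K_{3,3}$ with one edge deleted. Its \emph{ends} are its two vertices of degree $2$, which are at distance $2$ or $3$ respectively. To join two vertices $u,v$ by a \emph{string}, take a sequence of new beads and add an edge from $u$ to one end of the first bead, an edge from the other end of each bead to one end of the next, and an edge from the remaining end of the last bead to $v$. If there are $p$ beads of the first kind and $q$ of the second, then the distance from $u$ to $v$ in the string is $1+3p+4q$. We call this its \emph{length}. Every integer $\ell\ge7$ is the length of a string. All new vertices of a string have degree $3$ and lie on shortest $u$--$v$ paths of the string. So each is within distance $\ell-1$ of both $u$ and $v$.

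A \emph{cap} has vertices $s,a,b,c,d,e,z$ and edges
\[
sa,\ sb,\ ac,\ ad,\ bc,\ be,\ de,\ cz,\ dz,\ ez.
\]
Its \emph{base} $s$ has degree $2$ and its other vertices have degree $3$. Its \emph{tip} $z$ is at distance $3$ from $s$, and all its other vertices are within distance $2$ of $s$.

Let $r\ge1$ be least with $2^{r+1}\ge n-1$. Then $r\le\log_2n$. After adding universal vertices to $\Gamma$ we may assume that it has exactly $2^{r+1}+1$ vertices. Choose $L\in\{7,8\}$ with the same parity as $k$, and define the integer $M$ by
\[
k=2(M+3)+2r+L.
\]
Since $k\ge4r+30$, we have $M\ge r+8\ge r+L$.

For each $x\in V(\Gamma)$ take a complete binary tree $T_x$ of depth $r$ with root $\rho_x$, and a cap with tip $z_x$. Join $\rho_x$ to the base of this cap by a string of length $M$. For every two distinct vertices $x,y$ of $\Gamma$, join a leaf of $T_x$ to a leaf of $T_y$ by a string, called a \emph{link}. Its length is $L$ if $xy\in E(\Gamma)$ and $L+1$ otherwise. Each tree has $2^r$ leaves and receives $2^{r+1}$ links, so we may attach exactly two links to every leaf. The resulting graph $G$ is connected and cubic.

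\smallskip
\textit{Claim 1:} For distinct $x,y$, the distance $d_G(\rho_x,\rho_y)$ is $2r+L$ if $xy\in E(\Gamma)$, and is $2r+L+1$ otherwise.

The path through the link between $T_x$ and $T_y$ has the stated length. Any path from $\rho_x$ to $\rho_y$ has at least $r$ edges in each of $T_x$ and $T_y$. If it does not traverse that link, then it traverses at least two others, and its length is at least $2r+2L>2r+L+1$.

\smallskip
\textit{Claim 2:} The tips induce a copy of $\Gamma$ in $G^k$.

The root $\rho_x$ separates its cap from the other roots and caps. Hence $d_G(z_x,z_y)=2(M+3)+d_G(\rho_x,\rho_y)$. By Claim 1 this is $k$ if $xy\in E(\Gamma)$, and $k+1$ otherwise.

\smallskip
\textit{Claim 3:} Every vertex that is not a tip is universal in $G^k$.

A vertex of a tree or a link is within distance $r+L\le M$ of a root. Every other vertex is within distance $M+2$ of a root, except for the tips, which are at distance $M+3$. By Claim 1, the distance from a vertex that is not a tip to any other vertex is therefore at most
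\[
(M+2)+(2r+L+1)+(M+3)=k.
\]

Claims 2 and 3 give $G^k\cong\Gamma\vee K_N$. Adding a universal vertex raises $\chi$ by one. It also raises $\eta$ by exactly one, since the new vertex can serve as an extra branch set and lies in at most one branch set of any minor. Thus
\[
\chi(G^k)-\eta(G^k)=\chi(\Gamma)-\eta(\Gamma).
\]
Taking for $\Gamma$ a fixed counterexample to Hadwiger's conjecture completes the proof.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

\subsection{Prelude}

By Theorem~\ref{thm:oai} we may fix a graph $\Gamma$ with $m\ge200$ vertices and $\alpha(\Gamma)\le2$ whose largest connected matching has $\nu<m/100$ edges. A matching inside a clique is connected, so
\begin{equation}
\label{eq:omega}
\omega(\Gamma)\le2\nu+1.
\end{equation}
In particular $\Gamma$ has no isolated vertex, for the other $m-1$ vertices would form a clique.

For $r\ge1$, let $\Gamma_r$ be obtained from $\Gamma$ by replacing each vertex $x$ with a clique $B_x$ of size $r$, called a \emph{bag}, and each edge $xy$ with all edges between $B_x$ and $B_y$. This time we do not make the auxiliary vertices universal. Instead we realize $\Gamma_r$ inside a $k$-th power using a number of auxiliary vertices that does not depend on $r$. We first check that $\Gamma_r$ is still a counterexample.

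\subsection{Two lemmas}

Counting branch sets by size is the usual way to bound $\eta$ in terms of connected matchings, and it is used for $\Gamma$ itself in \cite{OAI}. We adapt it to $\Gamma_r$.

\begin{lemma}
\label{lem:blow}
For every $r\ge1$ we have $\chi(\Gamma_r)\ge rm/2$ and
\[
\eta(\Gamma_r)\le\frac{r(m+6\nu+2)}{3}\le\frac{107}{300}\,rm.
\]
\end{lemma}

\begin{proof}
The first statement holds because $\alpha(\Gamma_r)\le2$.

Consider a $K_t$-minor in $\Gamma_r$. Let $a$ be the number of branch sets contained in a single bag, and let $b$ be the number that consist of two vertices from different bags. Each of the others has at least three vertices. Hence $a+2b+3(t-a-b)\le rm$, that is,
\begin{equation}
\label{eq:count}
3t\le rm+2a+b.
\end{equation}

The bags containing branch sets of the first kind correspond to a clique of $\Gamma$. By \eqref{eq:omega}, $a\le r(2\nu+1)$.

Each branch set of the second kind corresponds to an edge of $\Gamma$. Choose a maximal matching $J$ among these edges. Two edges of $J$ come from adjacent branch sets lying in four different bags, so they are joined by an edge of $\Gamma$. Thus $J$ is connected and $|J|\le\nu$. By maximality, every branch set of the second kind meets one of the $2|J|$ bags at the ends of the edges of $J$. So $b\le2\nu r$.

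Substituting in \eqref{eq:count} gives $3t\le r(m+6\nu+2)$. Finally, $6\nu+2\le7m/100$ by the choice of $\Gamma$.
\end{proof}

Call a sequence of graphs $G_1,G_2,\ldots$ \emph{$k$-suitable} if there is a constant $c$ such that, for every $r$, deleting at most $c$ vertices from $G_r^k$ leaves a copy of $\Gamma_r$.

\begin{lemma}
\label{lem:suitable}
If $G_1,G_2,\ldots$ is $k$-suitable, then $\chi(G_r^k)\to\infty$, and $\chi(G_r^k)>\frac75\eta(G_r^k)$ for all sufficiently large $r$.
\end{lemma}

\begin{proof}
Deleting a vertex destroys at most one branch set. So Lemma~\ref{lem:blow} gives $\chi(G_r^k)\ge rm/2$ and
\[
\frac75\,\eta(G_r^k)\le\frac75\left(\frac{107}{300}\,rm+c\right)=\frac{749}{1500}\,rm+\frac{7c}{5}.
\]
The right side is smaller than $rm/2$ when $rm>2100c$.
\end{proof}

\subsection{Finale}

Put $w=m+|E(\Gamma)|+1$. By Lemma~\ref{lem:suitable} it is enough to find a $k$-suitable sequence in each of the three classes. To bound treewidth we use the fact that a graph which becomes a forest after deleting $s$ vertices has treewidth at most $s+1$.

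\smallskip
\textit{Case (a):} $k=2j$.

Start with the split graph $H$ of \cite{CIZ}. Its vertex set is $V(\Gamma)\cup E(\Gamma)$, the set $E(\Gamma)$ is a clique, and each $x\in V(\Gamma)$ is adjacent exactly to the edges incident with it. As $\Gamma$ has no isolated vertex, distinct $x,y\in V(\Gamma)$ satisfy $d_H(x,y)=2$ if $xy\in E(\Gamma)$ and $d_H(x,y)=3$ otherwise.

If $j=1$, obtain $G_r$ by replacing each $x\in V(\Gamma)$ with an independent set $B_x$ of $r$ vertices having the same neighbours as $x$. Then $G_r$ is split, and so chordal. If $j\ge2$, attach to each $x\in V(\Gamma)$ a pendant path of length $j-2$, possibly trivial, and attach a set $B_x$ of $r$ leaves to its far end. Adding leaves preserves chordality, so again $G_r$ is chordal.

In both constructions two vertices of the same set $B_x$ are at distance $2$. For $x\ne y$, a vertex of $B_x$ and a vertex of $B_y$ are at distance $2(j-1)+d_H(x,y)$, which is at most $k$ exactly when $xy\in E(\Gamma)$. Hence the sets $B_x$ induce $\Gamma_r$ in $G_r^k$. The number of other vertices does not depend on $r$. Deleting $E(\Gamma)$ from $G_r$ leaves a forest, so the treewidth is at most $w$.

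\smallskip
For the remaining cases, let $S(\ell,r)$ be obtained from $\Gamma$ by replacing every edge with a path of length $\ell\ge1$ and attaching $r$ leaves to every original vertex. Original vertices $x,y$ are at distance $\ell\,d_\Gamma(x,y)$ in this graph.

\smallskip
\textit{Case (b):} $k\ge3$.

Let $G_r=S(k-2,r)$. Two distinct leaves attached to $x$ and $y$, where $x=y$ is allowed, are at distance $2+(k-2)d_\Gamma(x,y)$. This is at most $k$ exactly when $d_\Gamma(x,y)\le1$. So the attached leaves induce $\Gamma_r$ in $G_r^k$, and the sequence is $k$-suitable.

Every cycle of $G_r$ has length at least $3(k-2)$. Deleting the $m$ original vertices leaves a forest, so the treewidth is at most $w$. If $k\ge4$, then the original vertices form an independent set and all other vertices have degree at most $2$. Hence $G_r$ is $2$-degenerate.

\smallskip
\textit{Case (c):} $k\ge2$.

Let $G_r$ be the line graph of $S(k-1,r)$. Two distinct pendant edges attached to $x$ and $y$ are at distance $1+(k-1)d_\Gamma(x,y)$ in $G_r$. Once more this is at most $k$ exactly when $d_\Gamma(x,y)\le1$. These edges therefore induce $\Gamma_r$ in $G_r^k$, and there are $(k-1)|E(\Gamma)|$ other vertices. So the sequence is $k$-suitable, and Theorem~\ref{thm:main} follows.

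\section{Proof of Corollary \ref{cor:exact}}
\label{sec:cor}

Let $G$ be chordal and $k$ odd. Then $G^k$ is chordal \cite{BP}, and hence perfect, so $\chi(G^k)=\omega(G^k)\le\eta(G^k)$. For even $k$, Theorem~\ref{thm:main}(a) supplies counterexamples.

Reed and Seymour \cite{RS} proved that every line graph satisfies $\chi\le\eta$. For $k\ge2$, Theorem~\ref{thm:main}(c) supplies counterexamples.

\section{Concluding remarks}
\label{sec:rem}

The constant $7/5$ comes only from the constant $1/100$ in Theorem~\ref{thm:oai}. By the first inequality for $\eta$ in Lemma~\ref{lem:blow}, any family of graphs with $\alpha\le2$ and $\nu=o(m)$ gives Theorem~\ref{thm:main} with $3/2-\varepsilon$ in place of $7/5$, where $w$ now depends on $\varepsilon$.

Degeneracy $2$ is enough for a counterexample when $k\ge4$, and degeneracy $3$ is enough when $k=3$. Indeed, subdivide each edge of $\Gamma$ once and add one vertex adjacent to all subdivision vertices. The resulting graph is $3$-degenerate. Two original vertices are at distance $2$ or $4$ according as they are adjacent in $\Gamma$ or not, and all other distances are at most $3$. So its cube is $\Gamma\vee K_N$ for some $N$. Our constructions do not decide the conjecture for squares or cubes of $2$-degenerate graphs, or for powers of planar graphs.

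We were also unable to decide it for finite vertex-transitive graphs. It does fail for locally finite Cayley graphs. Write $V(\Gamma)=\{1,\ldots,m\}$, let $F$ be the free group on $g_2,\ldots,g_m$, put $g_1=1$, and take the connection set $\{g_i^{-1}g_j: ij\in E(\Gamma)\}$. The Cayley graph is the union of copies of $\Gamma$ on the sets $\{ag_1,\ldots,ag_m\}$, $a\in F$. The incidence graph between $F$ and these sets is the universal cover of the graph with two vertices and $m$ parallel edges, so it is a tree. Thus the copies are glued only at cut vertices, and the Cayley graph has Hadwiger number $\eta(\Gamma)$ and chromatic number at least $\chi(\Gamma)$. Passing to a finite quotient destroys this tree structure, so the finite case seems to need a different construction.

\end{document}
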